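\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\KS}{\mathsf{KS}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\MIN}{\mathit{MIN}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\para}{\mathbin{\|}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Resistances in deep inference]{On resistances in deep inference and a separation from the cut-free sequent calculus}
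\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard cut-free system of deep inference, $\KS$, polynomially simulates tree-like cut-free sequent proofs and is sometimes exponentially more concise. It has been an open problem whether the simulation extends to dag-like proofs. We show that it does not: there are tautologies of size $N$ with dag-like cut-free sequent proofs of polynomial size whose $\KS$-proofs all have size at least $N^{(\log N)^{1/3-o(1)}}$. The bound persists when any finite set of linear rules is added. As a consequence the two systems are incomparable, and we prove the same for $\KS$ and bounded-depth Frege.
We read formulae as electrical networks whose resistances are positive matrices. The lower bounds obtained in this way multiply when an implication is substituted into itself, an operation that is cheap for dag-like proofs.
\end{abstract}

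\maketitle

\section{Introduction}\label{sect:intro}

Suppose that we have derived a sequent and wish to use it twice. A tree-like proof must derive it again, while a \emph{dag-like} proof simply refers back to it. In deep inference, where a proof rewrites a single formula, such sharing is expressed by the rule of \emph{cocontraction}:
\begin{equation}\label{eq:cocon}
A\quad\to\quad A\wedge A
\end{equation}
The standard cut-free system $\KS$ of Br\"unnler and Tiu \cite{BT01} does not have this rule. What it has instead is the freedom to rewrite at any depth, by contraction and by two \emph{linear} rules, switch and medial:
\begin{align}
x\wedge(y\vee z)\quad&\to\quad(x\wedge y)\vee z\label{eq:switch}\\
(w\wedge x)\vee(y\wedge z)\quad&\to\quad(w\vee y)\wedge(x\vee z)\label{eq:medial}
\end{align}

This freedom is worth a great deal. $\KS$ polynomially simulates the tree-like cut-free sequent calculus and is exponentially separated from it \cite{BG09}. It also has polynomial-size proofs of the functional pigeonhole principle, which is exponentially hard for dag-like cut-free sequent proofs and even for bounded-depth Frege systems \cite{Das15}. It is thus natural to ask whether depth makes up for the lack of sharing:

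\begin{question}\label{q:main}
Does $\KS$ polynomially simulate the dag-like cut-free sequent calculus?
\end{question}

Such a simulation was stated by Das in \cite{Das12}, but was withdrawn in the full version \cite{Das15}, where the problem is left open. The latter article also notes that no technique was known for proving lower bounds on $\KS$, and that the task might be as hard as it is for Frege systems.

Our main result, Theorem~\ref{thm:main}, answers Question~\ref{q:main} in the negative. We give tautologies of size $N$ that have dag-like cut-free proofs of size $N^{O(1)}$ but require $\KS$-proofs of size
\[
N^{\Omega\left((\log N)^{1/3}/(\log\log N)^{7}\right)} .
\]
The choice of switch and medial is not to blame, since the same bound holds for every extension of $\KS$ by finitely many linear rules. No complexity-theoretic assumption is used.

The argument has three parts:
\begin{enumerate}[label=(\Alph*)]
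\item\label{it:A} We give each variable a positive matrix as its resistance, and read $\wedge$ and $\vee$ as series and parallel connection. If short products of these matrices are nearly positive, then no linear rule increases resistance. Hence a formula with a small proof has small resistance.
\item\label{it:B} If a monotone implication is substituted into itself $d$ times, then a lower bound obtained from \ref{it:A} is raised to the $d$th power. A dag-like proof, in contrast, pays for the original proof as a single factor.
\item\label{it:C} There is an implication, an approximate parity principle on the hypercube, for which \ref{it:A} gives a bound that is superpolynomial in its size.
\end{enumerate}
Point \ref{it:B} is what separates $\KS$ from a system as weak as the cut-free sequent calculus. The implication in \ref{it:C} need not have short sequent proofs at all: we prove it by exhaustive search, and take $d$ so large that the search is polynomial in the size of the resulting formula.

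Several ingredients come from elsewhere. Series and parallel addition of matrices is due to Anderson and Duffin \cite{AD69}, whose series-parallel inequality is, in our terms, the soundness of medial. To treat arbitrary linear rules we use the description of their soundness by minterms given by Das and Stra\ss burger \cite{DS16}. The principle in \ref{it:C} is a variant of Tseitin's \cite{Tse68}, and the signs in our matrices are assigned as in the sum-of-squares lower bounds of Grigoriev \cite{Gri01} and Schoenebeck \cite{Sch08}. The idea of turning such a bounded-degree solution into approximately commuting operators appears in the work of Coudron and Vidick \cite{CV15}. Lower bounds for calculi that lack contraction altogether were recently obtained by Akbar Tabatabai and Jalali \cite{AJ26}, by the different method of extracting circuits from proofs.

\medskip

Sections~\ref{sect:systems} and \ref{sect:operators} contain preliminaries. Points \ref{it:A}, \ref{it:B} and \ref{it:C} are established in Sections~\ref{sect:linear}, \ref{sect:powers} and \ref{sect:cube} respectively, and are combined in Section~\ref{sect:main}. In Section~\ref{sect:frege} we give an application to bounded-depth Frege systems, and in Section~\ref{sect:final} we discuss what is left open.

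\section{Preliminaries on proof systems}\label{sect:systems}

\emph{Formulae} are built from $\top$, $\bot$ and literals $x,\bar x$ by the binary connectives $\wedge$ and $\vee$. Iterated connectives are bracketed in some fixed way. We write $\overline F$ for the De Morgan dual of $F$. The \emph{size} of a formula $F$, denoted $|F|$, is its number of literal occurrences, and likewise for proofs. A formula is \emph{negation-free} if it contains no literal $\bar x$, and \emph{constant-free} if it contains neither $\top$ nor $\bot$. We write $F\le F'$ if $F$ implies $F'$ classically.

\begin{definition}[Linear rules]
A \emph{linear term} is a negation-free formula in which no variable occurs twice. A \emph{linear rule} is a pair $s\to t$ of linear terms with $s\le t$. Its \emph{arity} is $|s|$. A \emph{step} of this rule replaces a subformula that is a substitution instance of $s$ by the corresponding instance of $t$.
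\end{definition}

A variable may occur on only one side of a linear rule. For instance, weakening $\bot\to x$ and coweakening $x\to\top$ are linear rules.

\begin{definition}[Deep inference]
For $r\ge4$, the system $\KS_r$ consists of all linear rules of arity at most $r$, together with \emph{identity} and \emph{contraction},
\[
\top\ \to\ a\vee\bar a\qquad\qquad a\vee a\ \to\ a
\]
where $a$ is a literal. These too may be applied to any subformula. A \emph{proof} of $F$ is a sequence of steps leading from $\top$ to $F$. We write $\#\Pi$ for the number of identity and contraction steps in a proof $\Pi$.
\end{definition}

The system $\KS$ consists of identity, contraction, atomic weakening, switch, medial, and the equations for associativity, commutativity and the constants. An application of these equations is a finite sequence of linear steps of arity at most $3$. So $\KS$ is contained in $\KS_4$, and any extension of $\KS$ by finitely many linear rules is contained in some $\KS_r$. All our lower bounds are on $\#\Pi$, which is at most the size of $\Pi$. They therefore do not depend on how linear steps are written or counted.

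\begin{definition}[Cut-free sequent calculus]
A \emph{sequent} is a finite multiset of formulae. The system $\G$ has the axioms $x,\bar x$ and $\top$, and the following rules:
\[
\frac{\Gamma}{\Gamma,F}\qquad
\frac{\Gamma,F,F}{\Gamma,F}\qquad
\frac{\Gamma,F,F'}{\Gamma,F\vee F'}\qquad
\frac{\Gamma,F\quad\ \Gamma,F'}{\Gamma,F\wedge F'}
\]
A (dag-like) \emph{proof} is a list of sequents, each of which is an axiom or follows from earlier ones by a rule. It is \emph{tree-like} if each line is used at most once as a premiss.
\end{definition}

The usual variations on these rules change the size of proofs only polynomially.

\section{Preliminaries on positive operators}\label{sect:operators}

All operators act on finite-dimensional complex Hilbert spaces. By \emph{positive} we mean Hermitian and positive definite, and $a\le b$ means that $b-a$ is positive semidefinite. Recall that inversion reverses this order on positive operators.

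The \emph{parallel sum} of positive operators is $a\para b=(a^{-1}+b^{-1})^{-1}$, cf.\ \cite{AD69}. It satisfies
\begin{equation}\label{eq:var}
\ip{\psi}{(a\para b)\psi}=\min_{\xi+\eta=\psi}\ \ip{\xi}{a\xi}+\ip{\eta}{b\eta},
\end{equation}
and the minimum is attained at $\xi=a^{-1}(a\para b)\psi$ and $\eta=b^{-1}(a\para b)\psi$. Indeed these vectors satisfy $a\xi=b\eta$, which is the condition for a stationary point of a convex function.

We adjoin a least element $0$ and a greatest element $\infty$, inverse to each other, and put
\[
0+a=\infty\para a=a\qquad\quad \infty+a=\infty\qquad\quad 0\para a=0
\]
for all $a$. Both operations are commutative, associative and monotone.

\begin{definition}[Resistance]
A \emph{valuation} $R$ assigns to each variable a positive operator on some fixed space. It extends to formulae by $R(\bar x)=R(x)^{-1}$, $R(\top)=0$, $R(\bot)=\infty$ and:
\[
R(F\wedge F')=R(F)+R(F')\qquad\quad R(F\vee F')=R(F)\para R(F')
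\]
\end{definition}

Notice that $R(\overline F)=R(F)^{-1}$. We think of a formula as being closer to truth when its resistance is smaller, and so we would like inference steps not to increase resistance. For arbitrary valuations this fails.

\begin{example}\label{ex:lines}
Let $R(x)^{-1}$, $R(y)^{-1}$, $R(z)^{-1}$ tend to the projections onto three distinct lines of $\mathbb C^2$. Then $R(x\wedge(y\vee z))^{-1}$ tends to a nonzero multiple of the first projection, while $R((x\wedge y)\vee z)^{-1}$ tends to the third. So switch is not sound for all valuations.
\end{example}

To exclude such examples we ask that the operators nearly commute, in a sense that is insensitive to their magnitudes. For $0\le\theta<\pi/2$, let $\Sigma_\theta$ be the set of operators $T$ such that, for all $\psi\neq0$, the number $\ip{\psi}{T\psi}$ is nonzero and has argument in $[-\theta,\theta]$. Such operators are invertible, and $\Sigma_0$ consists of the positive ones.

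\begin{proposition}\label{prop:sector}
We have the following:
\begin{enumerate}
\item\label{it:cone} $\Sigma_\theta$ is closed under sums, positive multiples, inverses, orthogonal direct sums, and $T\mapsto C^*TC$ for invertible $C$.
\item\label{it:near} If $k\ge2$ and $\|T-I\|\le1/k$, then $T\in\Sigma_{\pi/2k}$.
\item\label{it:tensor} If $T\in\Sigma_\theta$, $T'\in\Sigma_{\theta'}$ and $\theta+\theta'<\pi/2$, then $T\otimes T'\in\Sigma_{\theta+\theta'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For inverses, observe that $\ip{T\xi}{T^{-1}T\xi}$ is the conjugate of $\ip{\xi}{T\xi}$. The rest of \eqref{it:cone} is immediate. Item \eqref{it:near} holds because $\arcsin(1/k)\le\pi/2k$.

For \eqref{it:tensor}, the Hermitian part $f$ of $T$ is positive, so $T=f^{1/2}(I+iK)f^{1/2}$ with $K$ Hermitian. The operator $I+iK$ is normal and lies in $\Sigma_\theta$, so its eigenvalues have arguments in $[-\theta,\theta]$. Decompose $T'$ in the same way. Then $(I+iK)\otimes(I+iK')$ is normal, and its eigenvalues are nonzero with arguments of absolute value at most $\theta+\theta'$. Hence it lies in $\Sigma_{\theta+\theta'}$, and so does $T\otimes T'$ by \eqref{it:cone}.
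\end{proof}

\begin{definition}[Coherence]
A set $\mathcal S$ of positive operators is \emph{$(\ell,\theta)$-coherent} if every product of at most $\ell$ factors, each an element of $\mathcal S$ or the inverse of one, lies in $\Sigma_\theta$. A valuation is $(\ell,\theta)$-coherent if its values on variables form such a set. We write $\langle\mathcal S\rangle$ for the closure of $\mathcal S$ under sums, positive multiples and inverses.
\end{definition}

\begin{lemma}[Closure]\label{lem:closure}
If $\mathcal S$ is $(\ell,\theta)$-coherent then so is $\langle\mathcal S\rangle$.
\end{lemma}

\begin{proof}
Adding a positive multiple or an inverse clearly preserves coherence, so it suffices to consider $\mathcal S\cup\{a+b\}$ for $a,b\in\mathcal S$. We show that a product of at most $\ell$ factors lies in $\Sigma_\theta$, by induction on the number $j$ of its factors of the form $(a+b)^{\pm1}$. The case $j=0$ is the hypothesis.

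If the product has the form $u(a+b)v$, then it equals $uav+ubv$, and both summands lie in $\Sigma_\theta$ by the inductive hypothesis. If it has the form $u(a+b)^{-1}v$, then its inverse $v^{-1}(a+b)u^{-1}$ is a product of the first kind, with the same length and the same $j$. We conclude by Proposition~\ref{prop:sector}.\eqref{it:cone}.
\end{proof}

Notice that the angle $\theta$ does not deteriorate, however many operations are applied. This is what will allow us to evaluate proofs of arbitrary length.

\section{Linear rules, minterms and a quadratic bound on resistance}\label{sect:linear}

In this section we establish point \ref{it:A} of the Introduction. A \emph{minterm} of a negation-free formula $t$ is a minimal set of variables whose truth makes $t$ true, and $\MIN(t)$ is the set of its minterms. We need the following facts, which can be found in \cite[Section~4]{DS16}.

\begin{proposition}\label{prop:minterms}
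For constant-free linear terms we have:
\begin{enumerate}
\item $\MIN(x)=\{\{x\}\}$, and $\MIN(t_1\vee t_2)$ is the disjoint union of $\MIN(t_1)$ and $\MIN(t_2)$. The minterms of $t_1\wedge t_2$ are the disjoint unions $S_1\cup S_2$ with $S_i\in\MIN(t_i)$.
\item\label{it:incl} $s\le t$ if and only if every minterm of $s$ contains a minterm of $t$.
\end{enumerate}
\end{proposition}

In electrical terms a minterm is a path through the network. A \emph{current} in a constant-free linear term $t$ is a family of vectors $(\psi_S)_{S\in\MIN(t)}$. Its \emph{total} is $\sum_S\psi_S$ and its \emph{energy}, under a valuation $R$, is
\[
\sum_{x}\ip{\psi_x}{R(x)\psi_x}\qquad\text{where}\quad\psi_x=\sum_{S\ni x}\psi_S .
\]
The next lemma is Thomson's principle, with some extra information on the optimal current.

\begin{lemma}\label{lem:current}
Let $t$ be a constant-free linear term whose variables have values in $\langle\mathcal S\rangle$.
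\begin{enumerate}
\item\label{it:thomson} Every current in $t$ with total $\psi$ has energy at least $\ip{\psi}{R(t)\psi}$.
\item\label{it:optimal} There are operators $p_S$, for $S\in\MIN(t)$, with $\sum_Sp_S=I$, such that for every $\psi$ the current $(p_S\psi)_S$ has energy exactly $\ip{\psi}{R(t)\psi}$. Each $p_S$ is a product of at most $2(|t|-1)$ elements of $\langle\mathcal S\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $t$. If $t=x$ we take $p_{\{x\}}=I$, the empty product.

Let $t=t_1\wedge t_2$. A current in $t$ induces one in $t_1$, by summing over $S_2$, and likewise one in $t_2$. Both have total $\psi$, and their energies add up to that of the original. This gives \eqref{it:thomson}. For \eqref{it:optimal} we take $p_{S_1\cup S_2}=p_{S_1}p_{S_2}$. The induced currents are then $(p_{S_1}\psi)_{S_1}$ and $(p_{S_2}\psi)_{S_2}$.

Let $t=t_1\vee t_2$. A current in $t$ consists of currents in $t_1$ and $t_2$, whose totals add up to $\psi$ and whose energies add up to its energy. So \eqref{it:thomson} follows from \eqref{eq:var}. For \eqref{it:optimal}, if $S\in\MIN(t_i)$ then we multiply the operator $p_S$ of $t_i$ on the right by $R(t_i)^{-1}R(t)$. The two totals are then the minimisers in \eqref{eq:var}.
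\end{proof}

\begin{theorem}[Soundness of linear rules]\label{thm:linear}
Let $\mathcal S$ be $(4r,\theta)$-coherent and let $s\to t$ be a linear rule of arity at most $r$. If its variables are given values in $\langle\mathcal S\rangle\cup\{0,\infty\}$, then $R(t)\le R(s)$.
\end{theorem}

\begin{proof}
Substitute $\top$ and $\bot$ for the variables of value $0$ and $\infty$, and simplify both sides by the Boolean laws for constants. This preserves their values and yields a linear rule, each side of which is a constant or constant-free. If now $s=\bot$ or $t=\top$ there is nothing to prove. Moreover $s=\top$ forces $t=\top$, and $t=\bot$ forces $s=\bot$. So we may assume that both sides are constant-free.

Take the operators $p_S$ for $s$ from Lemma~\ref{lem:current}, and fix $\psi$. For a variable $x$ of $s$ and $S_1,S_2\in\MIN(s)$ put
\[
e(x,S_1,S_2)=\re\ip{p_{S_1}\psi}{R(x)p_{S_2}\psi}.
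\]
The operator $p_{S_1}^*R(x)p_{S_2}$ is a product of at most $4(r-1)+1$ elements of $\langle\mathcal S\rangle$. Hence $e(x,S_1,S_2)\ge0$, by Lemma~\ref{lem:closure}.

By Proposition~\ref{prop:minterms}.\eqref{it:incl} we can choose, for each $S\in\MIN(s)$, some $S'\in\MIN(t)$ with $S'\subseteq S$. Sending each vector $p_S\psi$ along $S'$, and adding those sent along the same minterm, gives a current in $t$ with total $\psi$. By Lemma~\ref{lem:current},
\[
\ip{\psi}{R(t)\psi}\le\sum_{S_1,S_2}\ \sum_{x\in S_1'\cap S_2'}e(x,S_1,S_2)\le\sum_{S_1,S_2}\ \sum_{x\in S_1\cap S_2}e(x,S_1,S_2)=\ip{\psi}{R(s)\psi}.\qedhere
\]
\end{proof}

It remains to account for identity and contraction.

\begin{theorem}\label{thm:bound}
If $\Pi$ is a $\KS_r$-proof of $F$ and $R$ is $(4r,\theta)$-coherent, then $R(F)\le\frac12(\#\Pi)^2\,I$.
\end{theorem}

\begin{proof}
Let $\mathcal S$ be the set of values of variables, and suppose that $\Pi$ has $i$ identity steps and $c$ contraction steps. We give each literal occurrence in $\Pi$ a positive integer weight. An occurrence that is newly introduced, by an identity or a linear step, has weight $1$. The result of a contraction has the sum of the two weights above it. All other occurrences keep their weights. Linear steps duplicate nothing, so the sum of $\mu-1$ over the weights $\mu$ in a line increases only at contraction steps, and then by $1$. Thus all weights are at most $c+1$.

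Let $R'$ evaluate the lines of $\Pi$ as $R$ does, except that an occurrence of $a$ with weight $\mu$ has value $R(a)/\mu$. All subformulae then have values in $\langle\mathcal S\rangle\cup\{0,\infty\}$. A linear step does not increase $R'$, by Theorem~\ref{thm:linear} and monotonicity. A contraction step preserves it, since $(R(a)/\mu)\para(R(a)/\mu')=R(a)/(\mu+\mu')$.

For an identity step $C[\top]\to C[a\vee\bar a]$, put $h=R(a)\para R(a)^{-1}$, so that $h\le\frac12I$. We claim that $R'(C[a\vee\bar a])\le R'(C[\top])+h$. This follows by induction on the context $C$. The empty context and the case of a conjunction are immediate. The case of a disjunction uses $(h+u)\para v\le h+(u\para v)$, which is Theorem~\ref{thm:linear} for switch.

Since $R'(\top)=0$, we obtain $R'(F)\le\frac i2I$. By monotonicity and homogeneity,
\[
R(F)\le(c+1)R'(F)\le\tfrac12i(c+1)I\le\tfrac12(i+c)^2I.\qedhere
\]
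\end{proof}

We will apply this to implications between monotone formulae.

\begin{definition}[Witnesses]
An \emph{implication} is a pair $(A,B)$ of constant-free negation-free formulae with $A\le B$. An \emph{$(\ell,\theta)$-witness of value $g$} for it is an $(\ell,\theta)$-coherent valuation $R$, together with a unit vector $\omega$, such that
\[
\ip{\omega}{R(A)\omega}\cdot\ip{\omega}{R(\overline B)\omega}\le g .
\]
Variables occurring in neither $A$ nor $B$ are always given the value $I$.
\end{definition}

\begin{corollary}\label{cor:witness}
If $(A,B)$ has an $(\ell,\theta)$-witness of value $g$ and $4r\le\ell$, then every $\KS_r$-proof $\Pi$ of $\overline A\vee B$ has $\#\Pi\ge g^{-1/4}$.
\end{corollary}

\begin{proof}
Multiplying the values of all variables by a number $\lambda>0$ preserves coherence, multiplies $R(A)$ by $\lambda$, and divides $R(\overline B)$ by $\lambda$. So we may assume that both factors in the definition are at most $\sqrt g$. By Theorem~\ref{thm:bound},
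\[
R(A)+R(\overline B)=R(\overline A\vee B)^{-1}\ge2(\#\Pi)^{-2}I,
\]
and so $2\sqrt g\ge2(\#\Pi)^{-2}$.
\end{proof}

\section{Powers of an implication}\label{sect:powers}

We now turn to point \ref{it:B}. Let us fix an implication $(A,B)$ on the variables $x_1,\dots,x_p$. We use further variables $x_\sigma$, indexed by words $\sigma$ over $\{1,\dots,p\}$, and we write $F_i$ for the result of renaming every $x_\sigma$ in $F$ to $x_{i\sigma}$.

\begin{definition}[Powers]
Let $A^{[0]}$ be the variable indexed by the empty word, and let $A^{[d+1]}$ be obtained from $A$ by substituting $A^{[d]}_i$ for each $x_i$. We define $B^{[d]}$ in the same way.
\end{definition}

Thus $|A^{[d]}|=|A|^d$ and $|B^{[d]}|=|B|^d$. Powers are cheap for dag-like proofs, since each of the $p$ smaller implications needs to be proved only once.

\begin{proposition}\label{prop:dag}
Suppose that $p,|A|,|B|\le M$ and that the sequent $\overline A,B$ has a $\G$-proof of size $K$. Then $\overline{A^{[d]}},B^{[d]}$ has a $\G$-proof of size at most $(d+1)KM^d$.
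\end{proposition}

\begin{proof}
For $d=0$ the sequent is an axiom. Given a proof for $d$, write down a renamed copy of it for each of the sequents
\begin{equation}\label{eq:copies}
\overline{A^{[d]}_i},\ B^{[d]}_i\qquad(1\le i\le p).
\end{equation}
Then append the proof of $\overline A,B$, with every $\bar x_i$ replaced by $\overline{A^{[d]}_i}$ and every $x_i$ by $B^{[d]}_i$. Its inferences remain correct, its axioms $\bar x_i,x_i$ become the sequents \eqref{eq:copies}, and its last line becomes $\overline{A^{[d+1]}},B^{[d+1]}$. The total size is at most $p(d+1)KM^d+KM^d\le(d+2)KM^{d+1}$.
\end{proof}

On the side of $\KS$ we would like to take the $d$th tensor power of a witness. The difficulty is that angles add under tensor products, so that coherence would be lost for large $d$. We avoid this by using a separate tensor factor for every word of length less than $d$, rather than one for every length. A short product then fails to be positive in only a few factors.

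\begin{theorem}[Witnesses multiply]\label{thm:power}
Let $\ell\ge2$. If $(A,B)$ has an $(\ell,\frac{\pi}{2\ell})$-witness of value $g$ then, for every $d$, the implication $(A^{[d]},B^{[d]})$ has an $(\ell,\frac{(\ell-1)\pi}{2\ell})$-witness of value $g^d$.
\end{theorem}

\begin{proof}
Let $(R,\omega)$ be the given witness, on a space $H$. We define $(R_d,\omega_d)$ on $H_d$, starting from $H_0=\mathbb C$ with the value $1$ and the vector $1$. We put
\[
H_{d+1}=H\otimes H_d^{\otimes p}\qquad
\omega_{d+1}=\omega\otimes\omega_d^{\otimes p}\qquad
R_{d+1}(x_{i\sigma})=R(x_i)\otimes R_d(x_\sigma)^{(i)}
\]
where the superscript $(i)$ means that the operator acts on the $i$th copy of $H_d$.

\emph{Coherence.} Unfolding the definition, $H_d$ has one tensor factor $H$ for each word $\rho$ of length less than $d$. On this factor $R_d(x_\sigma)$ acts as $R(x_i)$ if $\rho i$ is a prefix of $\sigma$, and as the identity if $\rho$ is not a prefix of $\sigma$. So a product of at most $\ell$ operators $R_d(x_\sigma)^{\pm1}$ has the form $\bigotimes_\rho T_\rho$, with each $T_\rho\in\Sigma_{\pi/2\ell}$.

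The prefixes of the words $\sigma$ involved form a tree with at most $\ell$ leaves. It therefore has at most $\ell-1$ nodes with more than one child. For every other word $\rho$, the operator $T_\rho$ is an integer power of a single positive operator, and so lies in $\Sigma_0$. By Proposition~\ref{prop:sector}.\eqref{it:tensor}, the product lies in $\Sigma_{(\ell-1)\pi/2\ell}$.

\emph{Value.} Let $E(a_1,\dots,a_p)$ be any expression built from $+$ and $\para$. Let $a_i$ and $b_i$ be positive operators, and $\xi$ a vector with $\ip{\xi}{b_i\xi}\le\beta$ for all $i$. We claim that, for all $\psi$,
\begin{equation}\label{eq:tensor}
\ip{\psi\otimes\xi}{E(a_1\otimes b_1,\dots,a_p\otimes b_p)\,\psi\otimes\xi}\le\beta\,\ip{\psi}{E(a_1,\dots,a_p)\psi}.
\end{equation}
This follows by induction on $E$. The base case and the case of $+$ are immediate. For $\para$, take the splitting $\psi=\psi_1+\psi_2$ that attains the minimum \eqref{eq:var} on the right, and use the splitting $\psi_1\otimes\xi+\psi_2\otimes\xi$ on the left.

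The map $b\mapsto R(x_i)\otimes b^{(i)}$ preserves $+$ and $\para$, so $R_{d+1}(A^{[d]}_i)=R(x_i)\otimes R_d(A^{[d]})^{(i)}$. Applying \eqref{eq:tensor} with $\psi=\omega$ and $\xi=\omega_d^{\otimes p}$, we obtain
\[
\ip{\omega_{d+1}}{R_{d+1}(A^{[d+1]})\omega_{d+1}}\le\ip{\omega_d}{R_d(A^{[d]})\omega_d}\cdot\ip{\omega}{R(A)\omega}.
\]
The same argument, with $R(x_i)^{-1}$ in place of $R(x_i)$, gives the corresponding inequality for $\overline{B^{[d+1]}}$. Multiplying the two, the value $g^d$ follows by induction.
\end{proof}

\section{An approximate parity principle and its witness}\label{sect:cube}

In this section we construct the implication of point \ref{it:C}. Throughout, $k$ is a sufficiently large integer, and:
\[
n=2^k\qquad L=\lfloor n^{1/3}/k^4\rfloor\qquad\delta=2kL\qquad\Delta=(k+1)\delta\qquad m=8k^3L\qquad M=2^{2k^2}
\]
Notice that $m$ is even, that $n^{1/4}\le m\le n$, and that $(k+2)\Delta\le m/2$. For a real number $t$ we write $|t|_m$ for its distance from $m\Z$.

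Consider the hypercube $\{0,1\}^k$, with its vertices $v$, edges $e$ and squares $q$. Each vertex lies on $k$ edges and each edge on $k-1$ squares. Orient the edges and squares arbitrarily, and let $[e:v]$ and $[q:e]$ be the usual incidence numbers in $\{0,1,-1\}$, so that
\begin{equation}\label{eq:dd}
\textstyle\sum_e[q:e][e:v]=0 .
\end{equation}
Let $b_v=1$ if $v$ is the origin, and $b_v=0$ otherwise. We take an \emph{unknown} $y_e$ for each edge and an unknown $u_q$ for each square, and we consider the following \emph{equations} modulo $m$:
\begin{align}
2y_e-\textstyle\sum_q[q:e]\,u_q&=0&&\text{for each edge $e$}\label{eq:edge}\\
\textstyle\sum_e[e:v]\,y_e&=\tfrac m2b_v&&\text{for each vertex $v$}\label{eq:vertex}
\end{align}
Each has the form $\sum_wc_ww=\frac m2b$, with exactly $k$ unknowns $w$ and with $\sum_w|c_w|\le k+1$. A \emph{violation} of it is a tuple of values $a_w\in\Z_m$ for these unknowns such that $|\sum_wc_wa_w-\frac m2b|_m>\Delta$.

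\begin{definition}[Approximate parity principle]
We take a variable $x_{w,a}$ for each unknown $w$ and each $a\in\Z_m$, and define:
\[
A=\bigwedge_w\ \bigvee_{a\in\Z_m}x_{w,a}
\qquad\qquad
B=\bigvee_{\text{equations}}\ \bigvee_{\text{violations }(a_w)}\ \bigwedge_wx_{w,a_w}
\]
\end{definition}

There are at most $k^2n$ unknowns and $kn$ equations. Any values for $k-1$ unknowns of \eqref{eq:vertex} extend to a violation, since $\Delta<m/2$. Hence
\begin{equation}\label{eq:sizes}
|A|\le k^2nm\le M\qquad\text{and}\qquad2^{k(k-1)/4}\le m^{k-1}\le|B|\le k^2nm^k\le M .
\end{equation}

\begin{lemma}\label{lem:parity}
Give the unknowns integer values, and let $z_e$ be an integer nearest to $(2y_e-\sum_q[q:e]u_q)/m$. If neither the equation of a vertex $v$ nor that of any edge at $v$ is violated, then $\sum_{e\ni v}z_e\equiv b_v\pmod 2$.
\end{lemma}

\begin{proof}
For $e\ni v$, the left side of \eqref{eq:edge} is within $\Delta$ of $mz_e$. Multiplying by $[e:v]$ and summing, we see from \eqref{eq:dd} that $2\sum_e[e:v]y_e$ is within $k\Delta$ of $m\sum_e[e:v]z_e$. By \eqref{eq:vertex} it is also within $2\Delta$ of $m(b_v+2j)$, for some integer $j$. As $(k+2)\Delta<m$, we must have $\sum_e[e:v]z_e=b_v+2j$.
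\end{proof}

\begin{proposition}\label{prop:search}
The pair $(A,B)$ is an implication, and $\overline A,B$ has a tree-like $\G$-proof of size $2^{O(k^3n)}$.
\end{proposition}

\begin{proof}
Every assignment $(a_w)$ to all the unknowns contains a violation. Otherwise, summing the congruences of Lemma~\ref{lem:parity} over all vertices would give $0\equiv1\pmod2$. So the sequent consisting of $B$ and all the literals $\bar x_{w,a_w}$ has a tree-like proof of size $M^{O(1)}$. There are at most $m^{k^2n}\le2^{k^3n}$ assignments. We combine their sequents by the $\wedge$-rule, one unknown at a time, and finish by the $\vee$-rule.
\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{thm:cube}
The implication $(A,B)$ has a $(k,\frac{\pi}{2k})$-witness of value $e^{-L/2}$.
\end{theorem}

The proof occupies the rest of the section. We first represent the unknowns by unitary operators that commute, and satisfy the equations exactly, on part of a certain space. We then form resistances from them, and damp these on the remaining part.

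We regard sets of edges and of squares as vectors over $\Z_2$. For a set of edges $\chi$, let $\sq(\chi)$ be the set of squares containing an odd number of edges of $\chi$. For a set of vertices $C$, let $\partial C$ be the set of edges with exactly one end in $C$, and call such a set a \emph{cut}. Both maps are additive, and $\sq(\partial C)=\emptyset$. The following expansion properties of the cube are well known, cf.\ \cite{Gro10}; we include the short proof.

\begin{lemma}\label{lem:expansion}
In a hypercube of any dimension we have the following:
\begin{enumerate}
\item\label{it:iso} For every $C$, either $C$ or its complement has at most $|\partial C|$ elements.
\item\label{it:fill} For every $\chi$ there is some $C$ with $|\chi+\partial C|\le|\sq(\chi)|$. In particular, if $\sq(\chi)=\emptyset$ then $\chi$ is a cut.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the dimension, the case of dimension $0$ being trivial. Split the cube into two copies of a smaller cube, joined by `vertical' edges.

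For \eqref{it:iso}, let $C_0,C_1$ be the two parts of $C$, say with $|\partial C_0|\le|\partial C_1|$ in the smaller cube. After complementing $C$ if necessary, $|C_0|\le|\partial C_0|$. Then $|C|\le2|C_0|+|C_0+C_1|\le|\partial C_0|+|\partial C_1|+|C_0+C_1|=|\partial C|$.

For \eqref{it:fill}, we may add a cut so that $\chi$ has no vertical edges. Let $\chi_0,\chi_1$ be its two parts, say with $|\sq(\chi_0)|\le|\sq(\chi_1)|$ in the smaller cube. Adding the same cut to both parts, we may assume $|\chi_0|\le|\sq(\chi_0)|$. Then $|\chi|\le2|\chi_0|+|\chi_0+\chi_1|\le|\sq(\chi_0)|+|\sq(\chi_1)|+|\chi_0+\chi_1|=|\sq(\chi)|$.
\end{proof}

Call a cut \emph{small} if it has fewer than $n/3$ edges. By Lemma~\ref{lem:expansion}.\eqref{it:iso}, a small cut $\chi$ equals $\partial C$ for a unique $C$ with $|C|<n/3$. We put $\sgn(\chi)=-1$ if this $C$ contains the origin. For all other cuts, small or not, we put $\sgn(\chi)=1$. Then
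\begin{equation}\label{eq:sgn}
\sgn(\chi+\chi')=\sgn(\chi)\sgn(\chi')\qquad\text{whenever $\chi$, $\chi'$ and $\chi+\chi'$ are small.}
\end{equation}
Indeed, the sum of the three sets of vertices has empty boundary and fewer than $n$ elements, and so is empty.

To each unknown $w$ we associate a vector $g_w$ over $\Z_m$, indexed by the squares, and a set of edges $\chi^w$. For $w=y_e$ we let $g_w=([q:e])_q$ and $\chi^w=\{e\}$. For $w=u_q$ we let $g_w$ be twice the unit vector at $q$, and $\chi^w=\emptyset$. Writing $\odd(\gamma)$ for the set of odd coordinates of a vector $\gamma$, we have $\odd(g_w)=\sq(\chi^w)$.

Let $\Lambda$ be the group generated by the vectors $g_w$. By Lemma~\ref{lem:expansion}.\eqref{it:fill} we can fix, for each $\gamma\in\Lambda$, a set of edges $\chi_\gamma$ with
\[
\sq(\chi_\gamma)=\odd(\gamma)\qquad\text{and}\qquad|\chi_\gamma|\le|\odd(\gamma)| .
\]
Let $H$ have an orthonormal basis of vectors $\ket\gamma$, for $\gamma\in\Lambda$, and let $\omega=\ket0$. With $\zeta=e^{2\pi i/m}$, we define unitary operators:
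\[
U_w\ket\gamma=\sgn(\chi_\gamma+\chi^w+\chi_{\gamma+g_w})\,\ket{\gamma+g_w}
\qquad\qquad
T_q\ket\gamma=\zeta^{\gamma_q}\ket\gamma
\]
The argument of $\sgn$ is a cut, since $\sq$ maps it to $\emptyset$. Notice that
\begin{equation}\label{eq:weyl}
T_qU_wT_q^{-1}=\zeta^jU_w\qquad\text{for some $j$ with $|j|\le2$.}
\end{equation}

\begin{definition}[Blocks]
Let $W$ be a set of at most $k$ unknowns, and let $Q_W$ be the set of squares on which some $g_w$, for $w\in W$, is nonzero. A \emph{$W$-block} is the span of those $\ket\gamma$ whose coordinates outside $Q_W$ have given values. It is \emph{light} if fewer than $n/16$ of these values are odd, and \emph{heavy} otherwise.
\end{definition}

We have $|Q_W|\le k^2$. The space $H$ is the orthogonal sum of the $W$-blocks, and each is invariant under every $T_q$ and under $U_w$ for $w\in W$. The block containing $\omega$ is light.

\begin{lemma}\label{lem:light}
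On a light $W$-block the operators $U_w$, for $w\in W$, commute. If moreover $W$ is the set of unknowns of an equation $\sum_wc_ww=\frac m2b$, then $\prod_wU_w^{c_w}=(-1)^bI$ on this block.
\end{lemma}

\begin{proof}
Every $\ket\gamma$ in the block has $|\chi_\gamma|\le n/16+k^2\le n/8$. Apply to it a product of $j\le k+1$ operators $U_{w_i}^{\pm1}$, with $w_i\in W$. By induction on $j$, the result is
\[
\sgn\Bigl(\chi_\gamma+\sum_i\chi^{w_i}+\chi_{\gamma'}\Bigr)\ket{\gamma'}\qquad\text{where}\quad\gamma'=\gamma+\sum_i\pm g_{w_i}.
\]
The inductive step is \eqref{eq:sgn}, which applies because all the cuts involved have at most $n/4+k+1<n/3$ edges. This expression does not depend on the order of the factors, so the operators commute.

For an equation we have $\sum_wc_wg_w=0$, by definition in case \eqref{eq:edge} and by \eqref{eq:dd} in case \eqref{eq:vertex}. So $\gamma'=\gamma$. The sign is $\sgn(\emptyset)=1$ in the first case, and $\sgn(\partial\{v\})=(-1)^{b_v}$ in the second.
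\end{proof}

We now define the valuation. For $a\in\Z_m$, let $\varphi_a$ be the following function on the unit circle:
\[
\varphi_a(e^{2\pi it/m})=L\cdot\max\bigl(0,\ 1-|t-a|_m/\delta\bigr)
\]
With $\varepsilon=1/(32k^4)$, the damping operator is
\[
Z=\exp\Bigl(\varepsilon\sum_q(T_q+T_q^{-1}-2I)\Bigr).
\]
For each variable $x=x_{w,a}$ we put:
\[
\Phi_x=\varphi_a(U_w)\qquad X_x=\exp\Phi_x\qquad Y_x=ZX_xZ\qquad R(x)=(I+Y_x)^{-1}
\]
Thus $I\le X_x\le e^LI$. Intuitively, $R(x_{w,a})$ is very small where $w$ is close to $a$, and of constant size where it is far from $a$.

The operator $Z$ is diagonal, and multiplies $\ket\gamma$ by $\exp(-4\varepsilon\sum_q\sin^2(\pi\gamma_q/m))$. On a $W$-block we can therefore write
\begin{equation}\label{eq:Z}
Z=c\,e^{D}\qquad\text{where}\quad D=\varepsilon\sum_{q\in Q_W}(T_q+T_q^{-1}-2I).
\end{equation}
Here $c\in(0,1]$ is a number depending on the block, and $c=1$ for the block of $\omega$. The next lemma says that, because the functions $\varphi_a$ vary slowly, the factors $e^D$ hardly affect short products.

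\begin{lemma}\label{lem:product}
Consider a $W$-block on which the operators $U_w$, for $w\in W$, commute. Let $x_1,\dots,x_j$ be variables, not necessarily distinct, whose unknowns are in $W$, where $j\le k$. Let $s_1,\dots,s_j\in\{1,-1\}$, and put $P=Y_{x_1}^{s_1}\cdots Y_{x_j}^{s_j}$ and $f=X_{x_1}^{s_1}\cdots X_{x_j}^{s_j}$. Then on this block $f$ is positive and
\[
\bigl\|\,c^{-2(s_1+\dots+s_j)}f^{-1/2}Pf^{-1/2}-I\,\bigr\|\le1/k .
\]
\end{lemma}

\begin{proof}
We work on the block, where $f$ is a product of commuting positive operators. Let $F=\exp(\sum_it_i\Phi_{x_i})$, with real $|t_i|\le1$, and let $T=T_q^{\pm1}$. By \eqref{eq:weyl}, each $T\Phi_{x_i}T^{-1}$ is again a function of some $U_w$ with $w\in W$, and it differs from $\Phi_{x_i}$ by at most $2L/\delta=1/k$ in norm. Since all such functions commute,
\[
FTF^{-1}=\exp\Bigl(\sum_it_i(\Phi_{x_i}-T\Phi_{x_i}T^{-1})\Bigr)\,T
\]
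has norm at most $\exp(1)<3$. Hence $\|FDF^{-1}\|\le8\varepsilon k^2=1/(4k^2)$, and so
\begin{equation}\label{eq:conj}
\|Fe^{\pm D}F^{-1}-I\|\le e^{1/(4k^2)}-1 .
\end{equation}

Now let $F_i=f^{-1/2}X_{x_1}^{s_1}\cdots X_{x_i}^{s_i}$ for $0\le i\le j$. Each of these has the form of $F$ above, with coefficients $\pm\frac12$. By \eqref{eq:Z} we have $Y_{x_i}^{s_i}=c^{2s_i}e^{s_iD}F_{i-1}^{-1}F_ie^{s_iD}$. As $F_0=F_j^{-1}=f^{-1/2}$, it follows that
\[
c^{-2(s_1+\dots+s_j)}f^{-1/2}Pf^{-1/2}=\prod_{i=1}^j\bigl(F_{i-1}e^{s_iD}F_{i-1}^{-1}\bigr)\bigl(F_ie^{s_iD}F_i^{-1}\bigr).
\]
By \eqref{eq:conj}, this product of at most $2k$ factors is within $e^{1/(2k)}-1\le1/k$ of $I$.
\end{proof}

\begin{proposition}\label{prop:coherent}
The valuation $R$ is $(k,\frac{\pi}{2k})$-coherent.
\end{proposition}

\begin{proof}
Consider a product of at most $k$ operators $(I+Y_x)^{\pm1}$, and let $W$ be the set of unknowns involved. It suffices to show that its restriction to each $W$-block lies in $\Sigma_{\pi/2k}$.

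On a light block, consider the set consisting of $I$ and those $Y_x$ whose unknowns are in $W$. It is $(k,\frac\pi{2k})$-coherent, by Lemmas~\ref{lem:light} and \ref{lem:product} and Proposition~\ref{prop:sector}. We conclude by Lemma~\ref{lem:closure}.

On a heavy block every $\gamma$ has at least $n/16$ nonzero coordinates, and for each of them $\sin^2(\pi\gamma_q/m)\ge4/m^2$. So here $\|Z\|\le\exp(-\varepsilon n/m^2)$. Since $n\ge k^{12}L^3$,
\[
\frac{\varepsilon n}{m^2}=\frac{n}{2048\,k^{10}L^2}\ge\frac{k^2L}{2048}\ge L .
\]
Thus $\|Y_x\|\le e^{-2L}e^L\le1/(2k^2)$ on the block, and each factor $(I+Y_x)^{\pm1}$ is within $1/(2k^2)$ of $I$. The product is then within $e^{1/(2k)}-1\le1/k$ of $I$, and Proposition~\ref{prop:sector}.\eqref{it:near} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
It remains to bound the value of $(R,\omega)$. Let $x=x_{w,a}$. Lemma~\ref{lem:product} applies to every $\{w\}$-block, light or heavy, since only one unitary is involved. With $j=1$ and $s_1=1$ it gives $\frac12c^2X_x\le Y_x\le2c^2X_x$. Hence
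\begin{equation}\label{eq:compare}
I+Y_x\le3X_x\ \text{ on $H$,}\qquad\quad I+Y_x\ge\tfrac12X_x\ \text{ on the $\{w\}$-block of $\omega$.}
\end{equation}

We have $R(A)=\sum_w\bigl(\sum_a(I+Y_{x_{w,a}})\bigr)^{-1}$. Every real $t$ is within $\frac12$ of an integer $a$, and then $\varphi_a(e^{2\pi it/m})\ge L-1$. So $\sum_aX_{x_{w,a}}\ge e^{L-1}I$, and \eqref{eq:compare} yields
\[
\ip{\omega}{R(A)\omega}\le M\cdot2e^{1-L}\le6Me^{-L}.
\]

The operator $R(\overline B)$ is the sum, over all violations $(a_w)_{w\in W}$ of equations $\sum_wc_ww=\frac m2b$, of
\begin{equation}\label{eq:term}
\Bigl(\sum_{w\in W}(I+Y_{x_{w,a_w}})^{-1}\Bigr)^{-1}\le3\Bigl(\sum_{w\in W}X_{x_{w,a_w}}^{-1}\Bigr)^{-1},
\end{equation}
where the inequality is by \eqref{eq:compare}. By Lemma~\ref{lem:light}, the $W$-block of $\omega$ has an orthonormal basis of joint eigenvectors of the $U_w$, for $w\in W$. The eigenvalues $e^{2\pi it_w/m}$ of such a vector satisfy $|\sum_wc_wt_w-\frac m2b|_m=0$. If we had $|t_w-a_w|_m\le\delta$ for all $w\in W$, then $|\sum_wc_wa_w-\frac m2b|_m\le(k+1)\delta=\Delta$, and $(a_w)$ would not be a violation. So on each of these vectors some $X_{x_{w,a_w}}$ has eigenvalue $1$. It follows that \eqref{eq:term} is at most $3I$ on this block, whence $\ip{\omega}{R(\overline B)\omega}\le3M$.

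The product of the two bounds is $18M^2e^{-L}$, which is at most $e^{-L/2}$ for large $k$.
\end{proof}

\section{No polynomial simulation of the cut-free sequent calculus}\label{sect:main}

We can now put the three parts together. Let $(A,B)$ be the approximate parity principle in dimension $k$, let $d=kn$, and define
\[
\tau_k=\overline{A^{[d]}}\vee B^{[d]} .
\]

\begin{theorem}\label{thm:main}
Let $N=|\tau_k|$.
\begin{enumerate}
\item The tautology $\tau_k$ has a dag-like cut-free sequent proof of size $N^{O(1)}$.
\item For every $r$ and all sufficiently large $k$, every $\KS_r$-proof of $\tau_k$ has at least
\[
N^{\Omega\left((\log N)^{1/3}/(\log\log N)^7\right)}
\]
identity and contraction steps.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $N=|A|^d+|B|^d$, so $\log N=\Theta(k^3n)$ by \eqref{eq:sizes}, and $\log\log N=\Theta(k)$. By Propositions~\ref{prop:search} and \ref{prop:dag}, and one more use of the $\vee$-rule, $\tau_k$ has a $\G$-proof of size $(d+1)\,2^{O(k^3n)}M^d+N=2^{O(k^3n)}=N^{O(1)}$.

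By Theorems~\ref{thm:cube} and \ref{thm:power}, the implication $(A^{[d]},B^{[d]})$ has a $(k,\theta)$-witness of value $e^{-Ld/2}$, for some $\theta<\pi/2$. If $k\ge4r$, then Corollary~\ref{cor:witness} gives $\#\Pi\ge e^{Ld/8}$ for every $\KS_r$-proof $\Pi$ of $\tau_k$. Finally,
\[
Ld=\Theta\bigl(n^{4/3}/k^3\bigr)=\Theta\bigl((\log N)^{4/3}/(\log\log N)^7\bigr).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:incomparable}
Neither $\KS$, nor any extension of it by finitely many linear rules, is comparable with the dag-like cut-free sequent calculus under polynomial simulation.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:main}. The other is due to Das \cite{Das15}: the functional pigeonhole principle has polynomial-size $\KS$-proofs, but only exponential-size cut-free sequent proofs.
\end{proof}

\begin{remark}\label{rem:tight}
For these tautologies a quasipolynomial bound is the most one can expect. Unwinding the proof of Proposition~\ref{prop:dag} into a tree gives size $2^{O(k^3nd)}\le N^{O(\log N)}$, and $\KS$ polynomially simulates tree-like cut-free proofs \cite{BG09}.
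\end{remark}

\section{On bounded-depth Frege systems}\label{sect:frege}

Bounded-depth Frege systems do not polynomially simulate $\KS$ \cite{Das15}. Since $\overline A\vee B$ is a DNF, Theorem~\ref{thm:cube} also lets us rule out the converse simulation. We use the following upper bound of Galesi, Itsykson, Riazanov and Sofronova \cite{GIRS23}. There is a constant $C$ such that, for every sufficiently large $h$, an unsatisfiable Tseitin formula of size $s$ on a graph of treewidth $t$ has a depth-$h$ Frege refutation of size $2^{t^{C/h}}s^{O(1)}$.

\begin{theorem}\label{thm:frege}
For every $c\ge1$ there are DNF tautologies of unbounded sizes $N$, with Frege proofs of constant depth and size $N^{O(1)}$, such that for every $r$ and all large $N$ their $\KS_r$-proofs have size at least $2^{(\log N)^c}$.
\end{theorem}

\begin{proof}
Fix a large $h$ with $cC/h<1/3$. We first prove $\overline A\vee B$ in bounded depth. Identify $\Z_m$ with $\{0,\dots,m-1\}$, and let $x^*_{w,a}=x_{w,a}\wedge\bigwedge_{a'<a}\bar x_{w,a'}$. Assuming $A$, exactly one of these holds for each $w$, and we regard the corresponding $a$ as the value of $w$. The integer $z_e$ of Lemma~\ref{lem:parity}, with ties rounded down, depends on $k$ unknowns. So its parity is expressed by a DNF $\hat z_e$ in the formulae $x^*_{w,a}$, of size $2^{O(k^2)}$.

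For each vertex $v$, Lemma~\ref{lem:parity} involves at most $k^2$ unknowns. By distinguishing all their values we derive, from $A$ and $\overline B$, the clauses stating that $\sum_{e\ni v}\hat z_e\equiv b_v\pmod2$. This takes constant depth and size $2^{O(k^3)}$. Together these clauses form a substitution instance of an unsatisfiable Tseitin formula on the hypercube, which has size $n^{O(1)}$ and treewidth less than $n$. So $\overline A\vee B$ has a proof of depth $h+O(1)$ and size $2^{O(n^{C/h})}$.

Now add fresh variables as further disjuncts, until the size is $N=2^{\lceil n^{C/h}\rceil}$. The Frege proof then has size $N^{O(1)}$. In a $\KS_r$-proof of the padded formula, substitute $\bot$ for the fresh variables. The identity and contraction steps on them become linear steps, and further linear steps remove the padding. By Theorem~\ref{thm:cube} and Corollary~\ref{cor:witness}, the proof thus has size at least $e^{L/8}$. This exceeds $2^{(\log N)^c}$ for large $k$, by the choice of $h$.
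\end{proof}

\section{Final remarks}\label{sect:final}

Rewriting at arbitrary depth and sharing subproofs are two ways of compressing cut-free proofs, and Corollary~\ref{cor:incomparable} says that neither subsumes the other. With cocontraction \eqref{eq:cocon}, deep inference does simulate dag-like proofs, simply by carrying along the conjunction of the lines derived so far. So Theorem~\ref{thm:main} shows that this rule is needed already to keep up with the cut-free sequent calculus, and that no finite stock of linear rules can replace it. In our semantics the reason is plain: cocontraction doubles resistance.

We leave two questions open. The first is whether the gap can be larger than quasipolynomial, which by Remark~\ref{rem:tight} would need other tautologies. The second concerns dag-like Resolution on formulae in clausal form, whose simulation was withdrawn in \cite{Das15} together with that of the sequent calculus. The depth of $\tau_k$ is unbounded, and this nesting is what makes the witnesses multiply, so our argument does not decide whether $\KS$ polynomially simulates Resolution in that sense.

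\end{document}
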